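\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Phasefield theory for L\'evy diffusion-reaction equations:\\
all orders and all anisotropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We study the sharp interface limit of bistable diffusion-reaction equations driven by a symmetric jump operator. Imbert and Souganidis treated anisotropic kernels of order $\alpha\in[1,2)$ under hypotheses on traveling waves and correctors. We prove convergence without such hypotheses, for all times and for unprepared data. The result holds for every non-degenerate symmetric stable operator of any order $\alpha\in(0,2)$, and for general even kernels under a tail condition and a no-pinning condition. The interface moves by anisotropic, possibly crystalline, mean curvature or by anisotropic non-local curvature. The proof uses no corrector.
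\end{quote}

\section{Introduction}

We study the motion of interfaces in bistable equations with non-local diffusion. The goal is a convergence theorem whose hypotheses bear only on the kernel and the non-linearity, and which covers every order and every anisotropy.

\paragraph{L\'evy diffusion-reaction equations.}
Let $N\ge2$ and let $\nu$ be an even non-negative measure on $\R^N\setminus\{0\}$ with $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. The equation is
\begin{equation}\label{eq:rd}
\partial_tu^\eps+\frac1{\eps\eta}\big\{-\I^\eps u^\eps+f(u^\eps)\big\}=0
\quad\text{in }(0,\infty)\times\R^N,
\end{equation}
where $f$ is bistable, $\eta=\eta(\eps)$ fixes the time scale, and
\[
\I^\eps u(x)=\frac12\int\big(u(x+\eps z)+u(x-\eps z)-2u(x)\big)\,\nu(dz).
\]

\begin{ex}[Stable operators]\label{ex:stable}
Let $\alpha\in(0,2)$ and let $g$ be a finite even measure on $\Sp$ that is not supported in a hyperplane. In polar coordinates $z=\rho\theta$, take
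\[
\nu(dz)=\frac{d\rho}{\rho^{1+\alpha}}\,g(d\theta),\qquad
\eta=\begin{cases}\eps&\text{if }\alpha>1,\\ \eps|\ln\eps|&\text{if }\alpha=1,\\ \eps^\alpha&\text{if }\alpha<1.\end{cases}
\]
When $g$ has a density, the kernel is $g(z/|z|)|z|^{-N-\alpha}$. Atoms on the coordinate axes give $\I^1=-\sum_i(-\partial_i^2)^{\alpha/2}$.
\end{ex}

\paragraph{Earlier work.}
The Allen--Cahn equation converges to mean curvature flow. This was shown by Chen \cite{chen} for smooth flows and by Evans, Soner and Souganidis \cite{ess} for all times. Non-local equations with regular kernels were treated in \cite{ks,bs}.

Singular kernels were taken up by Imbert and Souganidis \cite{is}. Their theorem concerns Example~\ref{ex:stable} with $\alpha\ge1$ and a continuous positive density $g$, and also continuous kernels with compact support. The data are well prepared, and the existence of traveling waves and correctors satisfying a list of estimates is assumed. The case $\alpha<1$, where \cite{cs} suggests motion by fractional curvature, is left open. As noted in \cite{hp1}, the assumed decay of the waves does not hold for the fractional Laplacian: it is $|r|^{-1-\alpha}$ in \cite{is}, while the true rate is $|r|^{-\alpha}$ \cite{cas}.

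Later work deals with the isotropic fractional Laplacian. Patrizi and Vaughan \cite{pv1,pv2} completed the argument for $\alpha=1$, with several fronts. Hasani and Patrizi \cite{hp1,hp2} settled $\alpha<1$ for well-prepared data and studied interacting fronts. Becker, Etheridge and Letter \cite{bel} treated $\alpha>1$ before singularities, for scalings that exclude \eqref{eq:rd}. We know of no unconditional result in the literature for a general anisotropy $g$, at any order.

\paragraph{Motivations.}
The models behind \cite{is} are anisotropic. The elastic kernel of a dislocation depends on the direction, and so does a general Kac potential. It is also natural to ask whether a linear diffusion can produce crystalline motion. The local approximation of that motion in \cite{gos} uses a non-linear diffusion.

\paragraph{Description of the results.}
Theorem~\ref{thm:main} states that $u^\eps$ converges to the stable zeros of $f$ on the two sides of an explicit level-set flow.
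\begin{itemize}
\item Nothing is assumed about waves or correctors, $f$ is only $C^1$, and the initial data need not be prepared or smooth.
\item The whole of Example~\ref{ex:stable} is covered (Corollary~\ref{cor:stable}). For $\alpha<1$ the limit is an anisotropic fractional curvature flow. For $\alpha\ge1$ it is a local flow, which may be crystalline. For $\alpha>1$ our formula corrects the diffusion matrix of \cite{is}; see Remark~\ref{rem:matrix}.
\item The kernel need not be homogeneous. For instance, any even kernel $\nu=J\,dz$ with $\int(|z|\wedge|z|^2)J<\infty$ and $-\min f'<\int J\le\infty$ is allowed. The threshold $-\min f'$ cannot be lowered, since below it interfaces do not move (Appendix~\ref{app:pin}).
\end{itemize}

\paragraph{Additional comments.}
The barriers of \cite{is} involve two derivatives of the wave with respect to the normal direction, and these need not exist when $g$ is rough. We work instead with the maximum of $u^\eps$ over space-time balls of radius $s$. This is a family of subsolutions that increases with $s$. Multiplying by its $s$-derivative and integrating in $s$ turns the reaction into a boundary term and puts the diffusion in divergence form. At almost every point the family blows up to a planar standing wave, which is enough to pass to the limit.

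Several ingredients have precedents. Sup-convolution is a classical tool for viscosity solutions. Integration along a monotone family underlies the calibrations of Cabr\'e, Erneta and Felipe-Navarro \cite{cef}. The description of a curvature flow by a distributional inequality for a distance function is due to Chambolle, Morini and Ponsiglione \cite{cmp}; see also \cite{cmnp}, and \cite{cmr} for non-local flows. Our mobilities need not be convex, so we use a space-time variant of that notion and prove the comparison principle it requires. We obtain no rate of convergence for the interface, and we do not treat the borderline case $\int J=-\min f'$.

\paragraph{Organization of the article.}
Section~\ref{sec:prelim} contains the assumptions and defines the limit motion. Section~\ref{sec:main} states the theorem and reduces it to three propositions, which are proved in Sections~\ref{sec:init}, \ref{sec:prop} and~\ref{sec:avoid}. The appendices deal with standing waves, with the link to other notions of solution, and with pinning.

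\paragraph{Notation.}
We write $\hat z=z/|z|$ and $X=(t,x)$. The spatial gradient is $D$, and $\nabla=(\partial_t,D)$. The section of a set $E\subset[0,\infty)\times\R^N$ at time $t$ is $E_t$. The function $\sg$ equals $1$ on $[0,\infty)$ and $-1$ on $(-\infty,0)$. For a convex function $\sigma$, we set $\sigma'(p;\xi)=\inf_{h>0}(\sigma(p+h\xi)-\sigma(p))/h$. The relaxed limits are $\limsup^*u^\eps(X)=\limsup_{\eps\to0,\,Y\to X}u^\eps(Y)$ and $\liminf_*u^\eps=-\limsup^*(-u^\eps)$. Closed sets converge in the sense of Kuratowski; every sequence of closed sets has a convergent subsequence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bistable non-linearity}

\begin{assumption}[Bistability]\label{as:f}
The function $f\in C^1([-1,1])$ satisfies $f(\pm1)=0$, $f'(\pm1)>0$ and $\int_{-1}^1f=0$. For some $m_0\in(-1,1)$, it is positive in $(-1,m_0)$ and negative in $(m_0,1)$.
\end{assumption}

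The potential $W(v)=\int_{-1}^vf$ is then positive in $(-1,1)$. We fix $\Lambda>\max|f'|$ and set $G(v)=v-f(v)/\Lambda$. This is a bijection of $[-1,1]$ with $0<G'<2$.

\subsection{The diffusion-reaction equation}

Let $P_t$ be the even probability measure whose Fourier transform is $\exp(-t\int(1-\cos\xi\cdot z)\,\nu(dz))$. We call $u^\eps$ a solution of \eqref{eq:rd} if $v(t,x)=u^\eps(\eps\eta t,\eps x)$ satisfies Duhamel's formula
\begin{equation}\label{eq:duh}
v(t)=e^{-\Lambda t}P_t*v(0)+\int_0^t\Lambda e^{-\Lambda r}P_r*G(v(t-r))\,dr .
\end{equation}
By Picard iteration, each Borel datum with values in $[-1,1]$ gives a unique solution with values in $[-1,1]$, and ordered data give ordered solutions.

Since $G$ is increasing, a continuous supremum $V$ of solutions satisfies \eqref{eq:duh} with ``$\le$'' from every starting time. Testing this and letting the time step tend to zero gives
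\begin{equation}\label{eq:sub}
\eps\eta\,\partial_tV\le\I^\eps V-f(V)
\end{equation}
in the sense of distributions. If $V$ is Lipschitz, \eqref{eq:sub} holds in $\mathcal D'(\R^N)$ for almost every $t$.

\begin{assumption}[No pinning]\label{as:pin}
There is $\lambda>-\min f'$ such that, for all $t>0$, the singular part of $P_t$ with respect to Lebesgue measure has mass at most $e^{-\lambda t}$.
\end{assumption}

This holds in Example~\ref{ex:stable}, where the Fourier transform of $P_t$ is integrable. It also holds whenever the absolutely continuous part of $\nu$ has mass, finite or infinite, larger than $-\min f'$. Indeed, if $\nu\ge J\,dz$ with $J\ge0$ even and $\int J=\lambda$, then $P_t$ is the convolution of a probability measure with $e^{-\lambda t}\sum_kt^kJ^{*k}/k!$.

\begin{assumption}[Tail and time scale]\label{as:tail}
One of the following holds.
\begin{itemize}
\item[(a)] $\int_{|z|>1}|z|\,\nu(dz)<\infty$ and $\eta=\eps$.
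\item[(b)] This integral is infinite, and the measures $\pi_\eps$ on $[0,\infty)\times\Sp$ given by
\[
\int\Phi\,d\pi_\eps=\frac1\eta\int_{|z|>1}\Phi(\eps|z|,\hat z)\,(1\wedge\eps|z|)\,\nu(dz)
\]
converge, against bounded continuous $\Phi$, to a finite measure $\pi\ne0$.
\end{itemize}
\end{assumption}

In case (b) we define even measures $g_0$ on $\Sp$ and $\nu_0$ on $\R^N\setminus\{0\}$ by
\begin{equation}\label{eq:pi}
\int\Phi\,d\pi=\int\Phi(0,\theta)\,g_0(d\theta)+\int\Phi(|z|,\hat z)\,(1\wedge|z|)\,\nu_0(dz).
\end{equation}
In that case $\eta$ is comparable to $\int_{|z|>1}(1\wedge\eps|z|)\,\nu(dz)$, so $\eta/\eps\to\infty$. In both cases $\eta\to0$ and
\begin{equation}\label{eq:mom}
\int(1\wedge|z|)(1\wedge\eps|z|)\,\nu(dz)\le C\eta .
\end{equation}

\begin{rem}
Throughout, $\eps$ may be restricted to a sequence. Suppose that the first moment is infinite and that, for some $\beta>0$, we have $\nu(|z|>\rho\rho')\le C\rho^{-\beta}\nu(|z|>\rho')$ for all $\rho,\rho'\ge1$. Choose $\eta$ so that $\pi_\eps$ has mass one. Then the $\pi_\eps$ are tight, and (b) holds along a subsequence of any sequence.
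\end{rem}

We call a family of solutions \emph{regular} if the functions $u^\eps(0,\eps\,\cdot)$ are bounded in $C^2_b(\R^N)$.

\begin{lem}[Gradient estimates]\label{lem:reg}
For a regular family there are a constant $C$ and a modulus $\omega$ such that, for all $\eps,t,x,y$,
\[
\eps|Du^\eps|\le C,\qquad \eps|Du^\eps(t,x+\eps y)-Du^\eps(t,x)|\le\omega(|y|).
\]
Moreover, each $u^\eps$ is Lipschitz on $[0,T]\times\R^N$ for every $T$.
\end{lem}

\begin{proof}
Consider the probability measure $\RR=\Lambda e^{-\Lambda t}P_t(dx)\,dt$ on $(0,\infty)\times\R^N$. Its singular part has mass at most $\Lambda/(\Lambda+\lambda)<1/\max G'$. We can therefore write
\begin{equation}\label{eq:split}
\RR=k+\RR',\qquad k\in C_c^\infty((0,\infty)\times\R^N),\qquad \kappa:=\|\RR'\|\max G'<1,
\end{equation}
where $\|\RR'\|$ is the total variation. Extend $G(v)$ by $0$ to $t<0$. Then \eqref{eq:duh} reads $v=v_1+\RR'*G(v)$, where $v_1(t)$ is bounded in $C^2_b$ uniformly in $t$.

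Let $\delta_yv=v(\cdot,\cdot+y)-v$. We get $\|\delta_yv\|_\infty\le C|y|+\kappa\|\delta_yv\|_\infty$, which is the first bound. If $\omega_0$ is a modulus of continuity of $G'$, we also get
\[
\|\delta_y\delta_{y'}v\|_\infty\le C|y||y'|+\kappa\|\delta_y\delta_{y'}v\|_\infty+C|y'|\,\omega_0(C|y|).
\]
Dividing by $|y'|$ and letting $y'\to0$ gives the second bound.

Finally, $\|v(t)-v(0)\|_\infty\le Ct$, and the uniform distance between two solutions grows at most by the factor $e^{\Lambda t}$. Comparing $v$ with its translates proves the last assertion, for which Assumption~\ref{as:pin} is not needed.
\end{proof}

\subsection{Anisotropic standing waves}

For $e\in\Sp$, let $R_e=R_{-e}$ be the image of $\RR$ under $(t,x)\mapsto e\cdot x$. On functions of $x$ alone, convolution with $\RR$ is the resolvent $\Lambda(\Lambda-\I^1)^{-1}$. Hence a continuous function $v(x)=Q(e\cdot x)$ is a stationary solution if and only if
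\begin{equation}\label{eq:wave}
Q=R_e*G(Q).
\end{equation}
Similarly, $\I^1v\ge f(v)$ in distributions implies $Q\le R_e*G(Q)$. A \emph{standing wave} is a non-decreasing Lipschitz solution of \eqref{eq:wave} with $Q(\pm\infty)=\pm1$. The following lemma is proved in Appendix~\ref{app:wave}.

\begin{lem}[Standing waves]\label{lem:wave}\leavevmode
\begin{itemize}
\item[(i)] For each $e$ there is a standing wave $q_e$, unique up to translation. It is $C^1$, $|q_e|<1$, and $\dot q_e\le C$ uniformly in $e$.
\item[(ii)] Let $Q:\R\to[-1,1]$ be non-decreasing and Lipschitz, with $Q\le R_e*G(Q)$. If $Q$ takes a value in $(-1,m_0)$, then it is a standing wave.
\item[(iii)] The quantities $\int\dot q_e^2$ and
\[
F_e(h)=\int_\R\big(q_e(r+h)-q_e(r)\big)\,\dot q_e(r)\,dr
\]
are continuous in $e$.
\end{itemize}
\end{lem}

We have $|F_e(h)|\le C(1\wedge|h|)$. Moreover $F_e$ is odd, because
\begin{equation}\label{eq:odd}
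F_e(h)+F_e(-h)=-\frac12\int_\R\frac d{dr}\big(q_e(r+h)-q_e(r)\big)^2\,dr=0 .
\end{equation}

\subsection{Geometric motions}\label{sub:geom}

The limit equation is, formally,
\begin{equation}\label{eq:geom}
\partial_tu=\mu(Du)\Big\{\dv D\sigma(Du)+2\,\mathrm{p.v.}\!\int\mathrm{sign}\big(u(t,x+z)-u(t,x)\big)\,\nu_0(dz)\Big\}.
\end{equation}
The mobility is
\[
\mu(p)=|p|\Big(\int_\R\dot q_{\hat p}^2\Big)^{-1}.
\]
In case (a) we set $\nu_0=0$ and
\[
\sigma(p)=p\cdot\zeta(\hat p),\qquad \zeta(e)=\frac12\int z\,F_e(e\cdot z)\,\nu(dz).
\]
In case (b), $\nu_0$ is given by \eqref{eq:pi} and
\[
\sigma(p)=\int|p\cdot\theta|\,g_0(d\theta).
\]
The next lemma is proved in Subsection~\ref{sub:flux}.

\begin{lem}[Convexity]\label{lem:convex}
In case (a), $\sigma$ is a seminorm and $D\sigma(p)=\zeta(\hat p)$ for $p\neq0$.
\end{lem}

In both cases the triple $(\mu,\sigma,\nu_0)$ is therefore \emph{admissible}. By this we mean that $\mu$ is even, continuous, one-homogeneous and positive away from $0$, that $\sigma$ is a seminorm, and that $\nu_0$ is even with $\int(1\wedge|z|)\,\nu_0(dz)<\infty$.

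\subsection{Generalized flows}

Let $E\subset[0,\infty)\times\R^N$ be closed and let $\tau>0$. Put $\|(t,x)\|=(t^2/\tau^2+|x|^2)^{1/2}$, let $\mathbf n$ be the gradient of this norm, and define
\begin{gather*}
w(X)=1\wedge\inf_{Y\in E}\|X-Y\|,\qquad
a(t,x)=\inf\{|x-y|:(t',y)\in E,\ |t'-t|\le\tau\},\\
\Omega=\{t>\tau,\ w<1,\ a>0\}.
\end{gather*}
The function $a$ is lower semi-continuous, so $\Omega$ is open. The function $w^2$ is semiconcave, and $a\le w$ where $w<1$. If $w$ is differentiable at $X\in\Omega$, the nearest point $Y=(t',y)$ of $E$ is unique and
\begin{equation}\label{eq:dw}
\nabla w=\mathbf n(X-Y),\quad D(w^2)=2(x-y),\quad a\le|x-y|\le|Dw|\le1,\quad|\partial_tw|\le\frac1\tau .
\end{equation}

\begin{defi}\label{def:flow}
A closed set $E$ is a \emph{sub-flow} for an admissible triple if the following two conditions hold.
\begin{itemize}
\item[(i)] For every $r>0$ there is $h(r)>0$ such that $E_{t+h}\subset E_t+\bar B_r$ for all $t\ge0$ and $0\le h\le h(r)$.
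\item[(ii)] For every $\tau>0$ and every Lipschitz $\varphi\ge0$ with compact support in $\Omega$,
\begin{equation}\label{eq:flow}
\iint_\Omega\Big\{\frac{\partial_tw}{\mu(Dw)}\,\varphi+\sigma'(Dw;D\varphi)+\mathcal N[w,\varphi]\Big\}\,dx\,dt\ge0,
\end{equation}
where
\[
\mathcal N[w,\varphi]=2\int\big(\varphi(t,x)-\varphi(t,x+z)\big)^+\sg\big(w(t,x)-w(t,x+z)\big)\,\nu_0(dz).
\]
\end{itemize}
A continuous function $u$ on $[0,\infty)\times\R^N$ is a \emph{level-set solution} of \eqref{eq:geom} if $\{u\ge b\}$ and $\{u\le b\}$ are sub-flows for every $b\in\R$.
\end{defi}

Formally, \eqref{eq:flow} is the supersolution inequality for $w$, multiplied by $\varphi/\mu(Dw)$ and integrated by parts. Appendix~\ref{app:visc} shows that this definition gives back the viscosity solutions of \cite{cgg,imbert} for smooth coefficients, and the solutions of \cite{cmp,cmnp} in the crystalline case of Example~\ref{ex:stable}.

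\begin{lem}[Stability]\label{lem:stab}
Let $E^n$ be sub-flows for $(\mu_n,\sigma_n,\nu_0)$ with a common function $h$. Suppose that $E^n\to E$, and that $\mu_n\to\mu$ and $\sigma_n\to\sigma$ locally uniformly, with $(\mu,\sigma,\nu_0)$ admissible. Then $E$ is a sub-flow for $(\mu,\sigma,\nu_0)$, and each point of $E_0$ is a limit of points of $E^n_0$.
\end{lem}

\begin{proof}
Let $E^n\ni(t_n,x_n)\to(t+h,x)$ with $h\le h(r)$. The section of $E^n$ at time $(t_n-h)^+$ meets $\bar B_r(x_n)$, and this gives (i). The claim on $E_0$ follows in the same way.

For (ii), note that $w_n\to w$ locally uniformly. For large $n$ we have $\supp\varphi\subset\Omega_n$, and $a_n$ is bounded below there by a positive constant. Nearest points converge wherever the limit one is unique, so $\nabla w_n\to\nabla w$ almost everywhere on $\supp\varphi$. The function $\sg$ is upper semi-continuous, and $\limsup\sigma_n'(p_n;\xi)\le\sigma'(p;\xi)$ when $p_n\to p$. Fatou's lemma gives \eqref{eq:flow}.
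\end{proof}

\section{The convergence result}\label{sec:main}

\subsection{Statement of the main result}

\begin{thm}[Convergence]\label{thm:main}
Let Assumptions~\ref{as:f}, \ref{as:pin} and~\ref{as:tail} hold, and let $\mu,\sigma,\nu_0$ be as in Subsection~\ref{sub:geom}. For every bounded uniformly continuous $u_0$, equation~\eqref{eq:geom} has a unique level-set solution $u$ with $u(0,\cdot)=u_0$.

Let $u^\eps$ solve \eqref{eq:rd} with Borel data $u_0^\eps:\R^N\to[-1,1]$ such that
\[
\liminf{}_*\,u_0^\eps>m_0\ \text{ in }\{u_0>0\},\qquad
\limsup{}^*u_0^\eps<m_0\ \text{ in }\{u_0<0\}.
\]
Then, as $\eps\to0$,
\[
u^\eps\to\pm1\quad\text{locally uniformly in }\{t>0,\ \pm u>0\}.
\]
If $u^\eps_0\to\pm1$ locally uniformly in $\{\pm u_0>0\}$, the convergence holds up to $t=0$.
\end{thm}

\begin{cor}[Stable operators]\label{cor:stable}
In Example~\ref{ex:stable}, the conclusion of Theorem~\ref{thm:main} holds under Assumption~\ref{as:f} alone. Let $q$ be the standing wave of the one-dimensional kernel $|h|^{-1-\alpha}$, let $F$ be the associated function, and set
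\[
\gamma(p)=\Big(\frac12\int|p\cdot\theta|^\alpha\,g(d\theta)\Big)^{1/\alpha}.
\]
Then $\mu=\gamma/\int\dot q^2$, and
\[
(\sigma,\nu_0)=\begin{cases}
\big(\gamma\int_0^\infty F(h)h^{-\alpha}\,dh,\ 0\big)&\text{if }\alpha>1,\\
(2\gamma,\ 0)&\text{if }\alpha=1,\\
(0,\ \nu)&\text{if }\alpha<1.
\end{cases}
\]
\end{cor}

\begin{proof}
Assumption~\ref{as:pin} was checked above. The image of $\nu$ under $z\mapsto e\cdot z$ is $\gamma(e)^\alpha|h|^{-1-\alpha}dh$ on $\R\setminus\{0\}$. Hence $q_e=q(\cdot/\gamma(e))$ and $F_e=F(\cdot/\gamma(e))$. This gives $\mu$, and it gives $\sigma$ when $\alpha>1$, which is case (a).

For $\alpha\le1$ we have $\pi_\eps=\eps^\alpha\eta^{-1}(1\wedge\rho)\rho^{-1-\alpha}\un_{\rho>\eps}\,d\rho\,g(d\theta)$. So (b) holds, with $(g_0,\nu_0)=(g,0)$ if $\alpha=1$ and $(g_0,\nu_0)=(0,\nu)$ if $\alpha<1$.
\end{proof}

For $\I^1=-\sum_i(-\partial_i^2)^{1/2}$, the function $\gamma$ is a multiple of the $\ell^1$ norm. The limit is then the crystalline mean curvature flow whose Wulff shape is a cube.

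\begin{rem}\label{rem:matrix}
For $\alpha>1$, the diffusion matrix stated in \cite{is} is a multiple of
\[
\gamma^{1-\alpha}D^2(\gamma^\alpha)=\alpha\big(D^2\gamma+(\alpha-1)\gamma^{-1}D\gamma\otimes D\gamma\big),
\]
restricted to the tangent space. Ours is a multiple of $D^2\gamma$. The rank-one term vanishes on all tangent spaces only when $\gamma$ is isotropic. One can see independently that it must be absent when $\gamma(p)=|Mp|$ for an invertible matrix $M$, since a linear change of variables then reduces \eqref{eq:rd} to the isotropic equation.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

To a regular family of solutions we attach the closed set
\begin{equation}\label{eq:E}
E=\{X\in[0,\infty)\times\R^N:\ \limsup{}^*u^\eps(X)\ge m_0\}.
\end{equation}
The theorem rests on the following four statements, whose proofs come later. We write
\[
c_\eps=-1+\eta^{2/3},\qquad\text{so that }W(c_\eps)=o(\eta).
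\]

\begin{lem}[Generation]\label{lem:gen}
Let $-1<\ell<\ell'<m_0$ and $r>0$. Let $t_\eps=K\eps\eta|\ln\eta|$, where $K$ is any sufficiently large constant. For $\eps\le\eps_0(\ell,\ell',r,K)$, every solution with $u^\eps(t_0,\cdot)\le\ell$ in $B_{2r}(x_0)$ satisfies
\[
u^\eps\le\ell'\ \text{ in }[t_0,t_0+2t_\eps]\times B_r(x_0),\qquad
u^\eps<c_\eps\ \text{ in }[t_0+t_\eps,t_0+2t_\eps]\times B_r(x_0).
\]
\end{lem}

Applying the lemma from the time $t-t_\eps$, we see that for small $\eps$
\begin{equation}\label{eq:out}
u^\eps<c_\eps\quad\text{on any given compact subset of }\{t>0\}\setminus E .
\end{equation}

\begin{prop}[Initial time]\label{prop:init}
The set $E$ satisfies Definition~\ref{def:flow}(i), with a function $h$ that depends on the family only through its $C^2_b$ bound. Moreover $E_0=\{\limsup^*u^\eps(0,\cdot)\ge m_0\}$.
\end{prop}

\begin{prop}[Propagation]\label{prop:prop}
If $\eps\to0$ along a sequence for which the hypographs of $u^\eps$ converge, then $E$ is a sub-flow.
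\end{prop}

\begin{prop}[Avoidance]\label{prop:avoid}
Let $E^1$ and $E^2$ be sub-flows for the same admissible triple, and let $\rho_0\in(0,1]$. If $\dist(E^1_0,E^2_0)\ge\rho_0$, then $\dist(E^1_t,E^2_t)\ge\rho_0$ for all $t\ge0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $-u^\eps$ solves \eqref{eq:rd} with the non-linearity $-f(-\cdot)$. The standing waves of that equation are $-q_e(-\cdot)$, and by \eqref{eq:odd} they give the same triple $(\mu,\sigma,\nu_0)$. The statements above therefore apply to both phases.

\emph{Uniqueness.} Let $u$ and $u'$ be two solutions and let $b<b'$. The sets $\{u_0\ge b'\}$ and $\{u_0\le b\}$ are at positive distance. By Proposition~\ref{prop:avoid}, $\{u\ge b'\}$ and $\{u'\le b\}$ are disjoint. Thus $u\le u'$, and $u=u'$ by symmetry.

\emph{Existence.} For $b\in\R$, mollify $\sg(u_0-b)$ at scale $\eps$ and solve \eqref{eq:rd} with this datum. We obtain a regular family $v^\eps$. Along a subsequence, the sets
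\[
E^b=\{\limsup{}^*v^\eps\ge m_0\},\qquad \tilde E^b=\{\liminf{}_*\,v^\eps\le m_0\}
\]
are sub-flows, with $h$ independent of $b$. They cover $[0,\infty)\times\R^N$, and they satisfy $E^b_0\subset\{u_0\ge b\}$ and $\tilde E^b_0\subset\{u_0\le b\}$.

For $b<b'$, Proposition~\ref{prop:avoid} gives $E^{b'}\cap\tilde E^b=\emptyset$. Hence $E^b$ decreases and $\tilde E^b$ increases with $b$. By Definition~\ref{def:flow}(i), $E^b$ is empty for $b>\sup u_0$ and $\tilde E^b$ is empty for $b<\inf u_0$. So $u(X)=\sup\{b:X\in E^b\}$ is bounded, and
\[
\{u\ge b\}=\bigcap_{b'<b}E^{b'},\qquad\{u\le b\}=\bigcap_{b'>b}\tilde E^{b'} .
\]
These sets are closed, so $u$ is continuous. They are sub-flows by Lemma~\ref{lem:stab}, and their sections at $t=0$ show that $u(0,\cdot)=u_0$.

\emph{Convergence.} Convolve $x\mapsto\sup_{B_\eps(x)}u_0^\eps$ with a standard mollifier supported in $B_\eps$. These data give a regular family $\bar u^\eps\ge u^\eps$, and their relaxed upper limit is still below $m_0$ in $\{u_0<0\}$. Every sequence $\eps\to0$ has a subsequence along which the set $E$ of $\bar u^\eps$ is a sub-flow with $E_0\subset\{u_0\ge0\}$. By Proposition~\ref{prop:avoid}, $E$ is disjoint from $\{u\le b\}$ for every $b<0$. Then \eqref{eq:out} shows that $u^\eps\to-1$ locally uniformly in $\{t>0,\ u<0\}$.

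Suppose finally that $u_0^\eps\to-1$ uniformly near $x_0$. Then $(0,x_0)\notin E$ by Proposition~\ref{prop:init}. For $t\ge t_\eps$, apply Lemma~\ref{lem:gen} from the time $t-t_\eps$. For $t\le t_\eps$, apply it from time $0$ with $\ell'$ close to $-1$. We obtain uniform convergence near $(0,x_0)$. The other phase is symmetric.
\end{proof}

\section{The flux inequality and the initial time}\label{sec:init}

\subsection{The flux inequality}\label{sub:flux}

\begin{lem}[Flux inequality]\label{lem:flux}
Let $V:[s_0,s_1]\times\R^N\to[-1,1]$ be Lipschitz and non-decreasing in $s$. Let $S$ be a bounded function such that $S\le\I^\eps V-f(V)$ in $\mathcal D'(\R^N)$ for almost every $s$. Let $\varphi\ge0$ be Lipschitz with compact support, and suppose that $V(s_0,\cdot)<c_\eps$ on $\supp\varphi$. Put
\[
U=V\vee c_\eps,\qquad H(x,y)=\int_{s_0}^{s_1}\big(U(s,y)-U(s,x)\big)\,\partial_sU(s,x)\,ds .
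\]
Then
\begin{multline}\label{eq:flux}
\int\varphi(x)\Big\{\int_{s_0}^{s_1}S\,\partial_sU\,ds+W(U(s_1,x))-W(c_\eps)\Big\}\,dx\\
\le\iint\big(\varphi(x)-\varphi(x+\eps z)\big)^+H(x,x+\eps z)\,\nu(dz)\,dx .
\end{multline}
\end{lem}

\begin{proof}
Suppose first that $V$ is bounded in $C^2_b$ with respect to $x$. Multiply the inequality by $\varphi\,\partial_sU\ge0$ and integrate. We have $V\le U$, with equality almost everywhere on $\{\partial_sU>0\}$. So the left side of \eqref{eq:flux} is at most
\[
\lim_{\delta\to0}\iint_{|z|>\delta}\varphi(x)\,H(x,x+\eps z)\,\nu(dz)\,dx .
\]
With $y=x+\eps z$, write $\varphi(x)=(\varphi(x)-\varphi(y))^++\varphi(x)\wedge\varphi(y)$. If $x$ and $y$ both lie in $\supp\varphi$, then $U(s_0,x)=U(s_0,y)$, so that
\[
H(x,y)+H(y,x)=-\tfrac12\big(U(s_1,y)-U(s_1,x)\big)^2\le0 .
\]
Since $\nu$ is even, the contribution of $\varphi(x)\wedge\varphi(y)$ is non-positive. The remaining integrand is $O(1\wedge|z|^2)$ and vanishes for $x\notin\supp\varphi$. This proves \eqref{eq:flux}.

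In general, let $\varrho_n$ be mollifiers in $x$. Apply the smooth case to $V_n=V*\varrho_n$ and $S_n=(S+f(V))*\varrho_n-f(V_n)$. Then $S_n\to S$ in $L^1_{\rm loc}$, and $U_n\to U$ uniformly with bounded Lipschitz constants. Hence $\partial_sU_n\to\partial_sU$ weakly-$*$, both in $(s,x)$ and for each fixed $x$. It follows that $H_n\to H$ pointwise, with $|H_n|\le C(1\wedge|x-y|)$, and both sides converge.
\end{proof}

We always have $H\le\int_{-1}^1(1-v)\,dv=2$. If $\eps|DV|\le C$, then by \eqref{eq:mom}
\begin{equation}\label{eq:Hbound}
\begin{gathered}
|H(x,x+\eps z)|\le C(1\wedge|z|),\\
\int\big(\varphi(x)-\varphi(x+\eps z)\big)^+|H(x,x+\eps z)|\,\nu(dz)\le C_\varphi\,\eta .
\end{gathered}
\end{equation}
In case (a), since $F_e$ is odd and $\nu$ is even, we also have
\begin{equation}\label{eq:zeta}
\int(-\xi\cdot z)^+F_e(-e\cdot z)\,\nu(dz)=\zeta(e)\cdot\xi\qquad\text{for all }\xi\in\R^N .
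\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Let $p_1\ne p_2$ be non-zero vectors and $e_i=\hat p_i$. We apply Lemma~\ref{lem:flux} with $S=0$ to
\[
V(s,x)=\max_{i=1,2}\,q_{e_i}\Big(\frac{s-p_i\cdot x}{\eps|p_i|}\Big).
\]
We let $s_1=-s_0\to\infty$ so fast that $V(s_0,\cdot)<c_\eps$ on $\supp\varphi$. If $p_i\cdot x<p_j\cdot x$, then $H(x,x+\eps z)\to F_{e_i}(-e_i\cdot z)$ as $\eps\to0$. Divide \eqref{eq:flux} by $\eta=\eps$ and use \eqref{eq:Hbound} and \eqref{eq:zeta}. Dominated convergence gives
\[
0\le\int_{\{p_1\cdot x<p_2\cdot x\}}\zeta(e_1)\cdot D\varphi+\int_{\{p_2\cdot x<p_1\cdot x\}}\zeta(e_2)\cdot D\varphi .
\]
By the divergence theorem, $(\zeta(e_1)-\zeta(e_2))\cdot(p_1-p_2)\ge0$. Letting $|p_2|\to0$ with $e_2$ fixed, we find $\sigma(p)=\max_e\zeta(e)\cdot p$. So $\sigma$ is convex, and $\zeta(\hat p)$ is a subgradient at $p$. This subgradient is continuous in $p\ne0$, hence it is the gradient. Finally, $\sigma$ is even because $\zeta$ is odd.
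\end{proof}

\subsection{Proofs of Lemma~\ref{lem:gen} and Proposition~\ref{prop:init}}

\begin{proof}[Proof of Lemma~\ref{lem:gen}]
Take $(t_0,x_0)=(0,0)$ and use the variables of \eqref{eq:duh}. Let $\chi$ be smooth with values in $[0,2]$, equal to $0$ in a ball and to $2$ outside a larger one. Put $\chi_\eps=\chi(\eps\,\cdot)$. By \eqref{eq:mom}, $|\I^1\chi_\eps|\le C\eta$, so $P_t*\chi_\eps\le\chi_\eps+C\eta t$.

Since $G(v)-\ell\le2(v-\ell)^+$, iterating \eqref{eq:duh} gives
\[
(v(t)-\ell)^+\le e^{\Lambda t}P_t*(v(0)-\ell)^+ .
\]
Bound $(v(0)-\ell)^+$ by a function $\chi_\eps$. We find that $v\le\ell+C\eta^{1/2}|\ln\eta|$ when $\eps x$ lies in a slightly smaller ball and $t\le|\ln\eta|/(2\Lambda)$. Repeating this a fixed number of times, we get $v\le\ell'$ for $|\eps x|\le3r/2$ and $t\le2K|\ln\eta|$. This is the first claim.

There is $k<1$ such that $G(v)+1\le k(v+1)$ for $v\le\ell'$. Take $\chi=0$ in $B_r$ and $\chi=2$ outside $B_{3r/2}$, and set $M(t)=\sup_x(v+1-\chi_\eps)^+$. For $t\le2K|\ln\eta|$ we have $G(v)+1\le\chi_\eps+kM$ everywhere. Hence
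\[
M(t)\le2e^{-\Lambda t}+C\eta+k\int_0^t\Lambda e^{-\Lambda s}M(t-s)\,ds .
\]
Gronwall's lemma gives $M(t)\le2e^{-(1-k)\Lambda t}+C\eta$. This proves the second claim when $(1-k)\Lambda K\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
Suppose that $u^\eps(t_0,\cdot)\le\ell<m_0$ in $B_{8r}(x_0)$ for small $\eps$. We claim that, for small $\eps$, $u^\eps$ stays below a constant smaller than $m_0$ in $[t_0,t_0+h]\times B_{r/2}(x_0)$, where $h>0$ does not depend on $\ell$, $t_0$ or $x_0$. Both assertions follow from this claim. We may take $(t_0,x_0)=(0,0)$. By Lemma~\ref{lem:gen}, the claim holds up to time $2t_\eps$, and $u^\eps<c_\eps$ in $[t_\eps,2t_\eps]\times B_{4r}$.

\emph{Step 1: a bound on the time derivative.} For $\rho\in[r,2r]$, define
\begin{align}
V(s,t,x)&=\max\{u^\eps(t',y):t\le t'\le t+s,\ |y-x|\le\rho\},\label{eq:Vtime}\\
M_\rho(t,x)&=c_\eps\vee\max\{u^\eps(t',y):t_\eps\le t'\le t,\ |y-x|\le\rho\}.\nonumber
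\end{align}
For each $s$, the function $V$ satisfies \eqref{eq:sub}. For $t\in[t_\eps,2t_\eps]$ and $x\in B_r$ we have $V(0,t,x)<c_\eps$ and $V\vee c_\eps=M_\rho(t+s,x)$. Apply Lemma~\ref{lem:flux} at almost any such $t$, with $s\in[0,1]$ and $S=\eps\eta\,\partial_tV$. Take $\varphi$ supported in $B_r$ and equal to $1$ in $B_{r/2}$. Lemma~\ref{lem:reg} and \eqref{eq:Hbound} give
\begin{equation}\label{eq:diss}
\eps\int_{B_{r/2}}\int_{t_\eps}^1(\partial_tM_\rho)^2\,dt\,dx\le C_r .
\end{equation}

\emph{Step 2: the width of the layer.} Fix $-1<\ell_1<\ell_2<m_0$. Since $G(v)<v$ on $[\ell_1,\ell_2]$, there are $\delta,A>0$ such that
\[
G(v+\delta)+2\big(1-\RR((0,A)\times B_A)\big)<v\qquad\text{for all }v\in[\ell_1,\ell_2].
\]
Suppose that $u^\eps(t',y)\in[\ell_1,\ell_2]$ and $t'\ge A\eps\eta$. By \eqref{eq:duh}, $u^\eps$ must exceed $u^\eps(t',y)+\delta$ somewhere in $[t'-A\eps\eta,t']\times B_{A\eps}(y)$.

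If $x\in B_r$ and $M_\rho(t,x)\in[\ell_1,\ell_2]$, the maximum is attained at a time $t'>2t_\eps\ge t_\eps+A\eps\eta$. Hence $M_{\rho+A\eps}(t,x)\ge M_\rho(t,x)+\delta$. Since $M_\rho$ is non-decreasing in $\rho$,
\begin{equation}\label{eq:width}
\big|\{\rho\in[r,2r]:\ell_1\le M_\rho(t,x)\le\ell_2\}\big|\le C\eps .
\end{equation}

\emph{Step 3: conclusion.} Suppose that $u^\eps(t_1,y)\ge\ell_2$ for some $t_1\in[t_\eps,1]$ and $y\in B_{r/2}$. For all $x\in B_{r/2}$ and $\rho\in[r,2r]$, the function $M_\rho(\cdot,x)$ crosses $[\ell_1,\ell_2]$ by the time $t_1$. The Cauchy--Schwarz inequality, \eqref{eq:diss} and \eqref{eq:width} yield
\[
(\ell_2-\ell_1)\,r\,|B_{r/2}|\le\int_r^{2r}\!\!\int_{B_{r/2}}\int_{t_\eps}^{t_1}\partial_tM_\rho\,\un_{\{\ell_1\le M_\rho\le\ell_2\}}\,dt\,dx\,d\rho\le C_r\sqrt{t_1}.
\]
So $t_1$ is bounded below as claimed.
\end{proof}

\section{Proof of Proposition~\ref{prop:prop}}\label{sec:prop}

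Only \eqref{eq:flow} remains to be proved. Fix $\tau$ and $\varphi$. For $0\le s\le1$ and $t>\tau$, set
\[
V^\eps(s,X)=\max_{\|Y-X\|\le s}u^\eps(Y),\qquad U^\eps=V^\eps\vee c_\eps .
\]
These functions are non-decreasing in $s$ and Lipschitz on bounded time intervals. Moreover $\eps|DV^\eps|\le C$, and each $V^\eps(s,\cdot)$ satisfies \eqref{eq:sub}.

Since the hypographs converge, every $Y\in E$ is a limit of points $Y_\eps$ with $\liminf u^\eps(Y_\eps)\ge m_0$. Together with \eqref{eq:out}, this shows that whenever $(s_\eps,X_\eps)\to(s,X)$ with $t>\tau$,
\begin{equation}\label{eq:dich}
\begin{cases}
V^\eps(s_\eps,X_\eps)<c_\eps\ \text{ for small }\eps&\text{if }s<w(X),\\
\liminf V^\eps(s_\eps,X_\eps)\ge m_0&\text{if }s>w(X).
\end{cases}
\end{equation}
In particular $V^\eps(0,\cdot)<c_\eps$ on $\supp\varphi$. Apply Lemma~\ref{lem:flux} at almost every time with $S=\eps\eta\,\partial_tV^\eps$, divide by $\eta$, and integrate in time. We get
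\begin{equation}\label{eq:AB}
\liminf_{\eps\to0}\iint(\mathcal A_\eps\varphi+\mathcal B_\eps)\,dx\,dt\ge0,
\end{equation}
where
\begin{align*}
\mathcal A_\eps(X)&=-\eps\int_0^1\partial_tU^\eps\,\partial_sU^\eps\,ds,\\
\mathcal B_\eps(X)&=\frac1\eta\int\big(\varphi(t,x)-\varphi(t,x+\eps z)\big)^+H_\eps(x,x+\eps z)\,\nu(dz),
\end{align*}
and $H_\eps$ is built from $U^\eps(\cdot,t,\cdot)$. By \eqref{eq:Hbound}, $\mathcal B_\eps$ is bounded, and it vanishes outside $\supp\varphi$. We now bound $\mathcal A_\eps$ and compute the pointwise limits.

\medskip\noindent\textbf{Step 1: the gradient of $U^\eps$.}
Let $U^\eps$ be differentiable at $(s,X)$, with $0<s<1$. If $U^\eps=c_\eps$ there, all its derivatives vanish. Otherwise, let $Y=(t',y)$ be a maximizer in the definition of $V^\eps$. If $\|X-Y\|<s$, then $U^\eps$ has a local minimum at $(s,X)$, and again its derivatives vanish. If $\|X-Y\|=s$, the function $X'\mapsto U^\eps(\|X'-Y\|,X')$ has a minimum at $X$, so that
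\begin{equation}\label{eq:grad}
\nabla U^\eps=-\partial_sU^\eps\;\mathbf n(X-Y).
\end{equation}

When $U^\eps(s,X)>c_\eps$, we also have $U^\eps(s,t,x+\eps z)\ge u^\eps(t',y+\eps z)$, with equality at $z=0$. Lemma~\ref{lem:reg} then gives
\begin{equation}\label{eq:semi}
U^\eps(s,t,x+\eps z)\ge U^\eps(s,X)+\eps DU^\eps(s,X)\cdot z-|z|\,\omega(|z|).
\end{equation}

Let $\mathcal O\Subset\Omega$ be an open neighbourhood of $\supp\varphi$. There is $a_0>0$ with $a\ge2a_0$ on $\bar{\mathcal O}$. If $X\in\mathcal O$ and $U^\eps(s,X)>c_\eps$, then \eqref{eq:out} forces $|x-y|\ge a_0$ for small $\eps$. The spatial part of $\mathbf n(X-Y)$ therefore has length at least $a_0$. From \eqref{eq:grad} and $\eps|DU^\eps|\le C$ we deduce
\begin{equation}\label{eq:lip}
\eps\,\partial_sU^\eps+\eps|\nabla U^\eps|\le C\quad\text{in }(0,1)\times\mathcal O .
\end{equation}
Since $\int_0^1\partial_sU^\eps\,ds\le2$, the functions $\mathcal A_\eps$ are bounded in $\mathcal O$.

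\medskip\noindent\textbf{Step 2: blow-up.}
Fix $X\in\mathcal O$ at which $w$ and $\varphi$ are differentiable, and such that each $U^\eps$ is differentiable at $(s,X)$ for almost every $s$. Almost every $X$ qualifies. Let $Y_0$ be the nearest point of $E$, and put $p=Dw(X)$ and $e=\hat p$.

Suppose that $(s'_\eps,X_\eps)\to(w(X),X)$ and $U^\eps(s'_\eps,X_\eps)>c_\eps$. By \eqref{eq:out}, any limit point of the maximizers lies in $E$. It is at distance at most $w(X)$ from $X$, so it equals $Y_0$. Hence \eqref{eq:dw} and \eqref{eq:grad} imply the following. For each $\delta>0$ there is a neighbourhood of $(w(X),X)$ in which, for small $\eps$,
\begin{equation}\label{eq:cone}
|\nabla U^\eps+\partial_sU^\eps\,\nabla w(X)|\le\delta\,\partial_sU^\eps
\end{equation}
at every point of differentiability.

Fix $\ell\in(-1,m_0)$. By \eqref{eq:dich}, there are $s_\eps\to w(X)$ with $U^\eps(s_\eps,X)=\ell$. Put
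\[
\tilde U^\eps(r,t',z)=U^\eps(s_\eps+\eps|p|r,\ t+\eps\eta t',\ x+\eps z).
\]
By \eqref{eq:lip}, a subsequence converges locally uniformly. By \eqref{eq:lip} and \eqref{eq:cone}, the limit is independent of $t'$ and has the form $Q(r-e\cdot z)$, with $Q$ non-decreasing and Lipschitz, and $Q(0)=\ell$. Since $U^\eps-V^\eps\to0$ uniformly, \eqref{eq:sub} passes to the limit in distributions. Thus $Q\le R_e*G(Q)$. By Lemma~\ref{lem:wave}, $Q$ is the standing wave $q_e$ normalized by $q_e(0)=\ell$. The whole sequence therefore converges:
\begin{equation}\label{eq:blow}
\tilde U^\eps(r,t',z)\to q_e(r-e\cdot z)\quad\text{locally uniformly.}
\end{equation}

\medskip\noindent\textbf{Step 3: the mobility.}
For almost every $r$, we can pass to the limit in \eqref{eq:semi} at $s=s_\eps+\eps|p|r$. Any limit point $\xi$ of $\eps DU^\eps(s,X)$ satisfies
\[
q_e(r-e\cdot z)\ge q_e(r)+\xi\cdot z-|z|\,\omega(|z|)\qquad\text{for all }z.
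\]
As $q_e$ is differentiable, $\xi=-\dot q_e(r)e$. By \eqref{eq:cone},
\[
\partial_r\tilde U^\eps(r,0,0)\to\dot q_e(r),\qquad
\eps\,\partial_tU^\eps(s,X)\to-\frac{\partial_tw(X)}{|p|}\,\dot q_e(r).
\]
The functions $\partial_r\tilde U^\eps(\cdot,0,0)$, extended by $0$, are non-negative and have integral at most $2=\int\dot q_e$. Their convergence almost everywhere thus implies
\begin{equation}\label{eq:L1}
\partial_r\tilde U^\eps(\cdot,0,0)\to\dot q_e\quad\text{in }L^1(\R).
\end{equation}
Since $\eps\,\partial_tU^\eps$ is bounded, we conclude that
\begin{equation}\label{eq:limA}
\mathcal A_\eps(X)\to\frac{\partial_tw(X)}{|p|}\int\dot q_e^2=\frac{\partial_tw(X)}{\mu(p)} .
\end{equation}

\medskip\noindent\textbf{Step 4: the curvature in case (a).}
By \eqref{eq:blow} and \eqref{eq:L1}, $H_\eps(x,x+\eps z)\to F_e(-e\cdot z)$ for every $z$. The integrand of $\mathcal B_\eps$, including the factor $1/\eta$, is bounded by $C|z|(1\wedge|z|)\in L^1(\nu)$. By \eqref{eq:zeta} and Lemma~\ref{lem:convex},
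\begin{equation}\label{eq:limBa}
\mathcal B_\eps(X)\to\zeta(e)\cdot D\varphi(X)=\sigma'(p;D\varphi(X)).
\end{equation}

\medskip\noindent\textbf{Step 5: the curvature in case (b).}
Let $A_\eps=(\eta/\eps)^{1/2}\to\infty$. The region $|z|\le A_\eps$ contributes $O(\eps A_\eps/\eta)=o(1)$ both to $\mathcal B_\eps$ and to the mass of $\pi_\eps$. Hence $\mathcal B_\eps(X)=\int_{\rho>\eps A_\eps}\Phi_\eps\,d\pi_\eps+o(1)$, with the uniformly bounded integrands
\[
\Phi_\eps(\rho,\theta)=\frac{(\varphi(t,x)-\varphi(t,x+\rho\theta))^+}{1\wedge\rho}\,H_\eps(x,x+\rho\theta).
\]
Let $(\rho_\eps,\theta_\eps)\to(\rho,\theta)$ with $\rho_\eps>\eps A_\eps$. Recall that $H_\eps\le2$. By \eqref{eq:blow} and \eqref{eq:L1}, we have $H_\eps(x,x+\rho_\eps\theta_\eps)\to-2$ as soon as
\begin{equation}\label{eq:minus}
U^\eps(s_\eps+\eps|p|r,\ t,\ x+\rho_\eps\theta_\eps)\to-1\quad\text{for every }r .
\end{equation}

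If $\rho>0$ and $w(t,x+\rho\theta)>w(X)$, then \eqref{eq:minus} follows from \eqref{eq:dich}. If $\rho=0$ and $p\cdot\theta>0$, then \eqref{eq:cone} shows that $U^\eps$ is non-increasing in the direction $(\frac12p\cdot\theta,0,\theta_\eps)$ near $(w(X),X)$. The left side of \eqref{eq:minus} is then at most $U^\eps(s_\eps+\eps|p|r-\frac12\rho_\eps\,p\cdot\theta,X)$. This tends to $-1$ by \eqref{eq:blow} and monotonicity in $s$, because $\rho_\eps/\eps\to\infty$.

We have shown that $\limsup\Phi_\eps(\rho_\eps,\theta_\eps)$ is at most
\[
\begin{cases}
2\,(-D\varphi\cdot\theta)^+\sg(-p\cdot\theta)&\text{if }\rho=0,\\[2pt]
2\,\dfrac{(\varphi(t,x)-\varphi(t,x+\rho\theta))^+}{1\wedge\rho}\,\sg\big(w(X)-w(t,x+\rho\theta)\big)&\text{if }\rho>0.
\end{cases}
\]
The average of the first expression over $\pm\theta$ is $\mathrm{sign}(p\cdot\theta)\,D\varphi\cdot\theta$ if $p\cdot\theta\ne0$, and $|D\varphi\cdot\theta|$ otherwise. Its integral against $g_0$ is thus $\sigma'(p;D\varphi)$. Fatou's lemma for weakly convergent measures and \eqref{eq:pi} give
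\begin{equation}\label{eq:limBb}
\limsup\mathcal B_\eps(X)\le\sigma'(p;D\varphi(X))+\mathcal N[w,\varphi](X).
\end{equation}

Inequality \eqref{eq:flow} now follows from \eqref{eq:AB}, \eqref{eq:limA}, \eqref{eq:limBa}, \eqref{eq:limBb} and Fatou's lemma in $X$.\qed

\section{Proof of Proposition~\ref{prop:avoid}}\label{sec:avoid}

We may use the same function $h$ for both sets. Put $T=h(\rho_0/4)$ and $\rho(t)=\rho_0\wedge\dist(E^1_t,E^2_t)$, so that $\rho\ge\rho_0/2$ on $[0,T]$. It is enough to prove that $\rho=\rho_0$ on $[0,T)$, since we can then restart at time $T/2$.

Suppose that $\rho(t_1)<\rho_0$ for some $t_1<T$. Choose $b>0$ and $0<r\le\rho_0/100$ so small that
\begin{equation}\label{eq:gap}
\tfrac12\rho(t_1)^2+\frac b{T-t_1}+r^2<\tfrac12(\rho_0-2r)^2 .
\end{equation}
Take $\tau=h(r)/3$ and let $w_i,a_i,\Omega_i$ be associated with $E^i$. On $[0,T)\times\R^N$, define
\[
\Psi=w_1^2+w_2^2+\frac b{T-t},\qquad I=\inf\Psi,\qquad Z=\{\Psi\le I+\delta\},\quad 0<\delta\le r^2 .
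\]

\medskip\noindent\textbf{Step 1: $Z\subset\Omega_1\cap\Omega_2$.}
Evaluate $\Psi$ at midpoints of nearly closest points of $E^1_t$ and $E^2_t$. With \eqref{eq:gap}, this gives
\[
I+\delta<\tfrac12(\rho_0-2r)^2,\qquad I\le\tfrac12\rho(t)^2+\frac b{T-t}\quad\text{for all }t\in[0,T).
\]
Let $(t,x)\in Z$. Then $a_i\le w_i<1$ and $T-t\ge2b$. If $t\le2\tau$, Definition~\ref{def:flow}(i) gives $a_1+a_2\ge\rho_0-2r$, which contradicts the first inequality. So $t>2\tau$.

Write $\rho=\rho(t-\tau)$. Definition~\ref{def:flow}(i) gives $a_1+a_2\ge\rho-2r$. The second inequality, at time $t-\tau$, gives $a_i^2\le\frac12\rho^2+r^2$. Hence
\[
a_i\ge(1-2^{-1/2})\rho-3r\ge\rho_0/10 .
\]
This proves the inclusion. By \eqref{eq:dw}, the vectors $p_i=D(w_i^2)$ satisfy $\rho_0/5\le|p_i|\le2$ almost everywhere in $Z$.

\medskip\noindent\textbf{Step 2: the velocities.}
The function $\Psi$ is semiconcave on $[0,T-b]\times\R^N$. At a point $X\in Z$ of differentiability, we thus have
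\[
I\le\Psi(X+Y)\le I+\delta+\nabla\Psi(X)\cdot Y+C|Y|^2\qquad\text{for }|Y|\le\tau\wedge b,
\]
with $C$ independent of $\delta$. Therefore $|\nabla\Psi|\le C\sqrt\delta$ for small $\delta$, that is,
\[
|p_1+p_2|\le C\sqrt\delta,\qquad\partial_t(w_1^2)+\partial_t(w_2^2)\le-\frac b{T^2}+C\sqrt\delta .
\]
The derivatives $\partial_t(w_i^2)$ are bounded by $2/\tau$. The mobility is even, and it is positive and uniformly continuous on the range of the $p_i$. So we can fix $\delta$ and $c>0$ such that
\begin{equation}\label{eq:vel}
\sum_i\frac{\partial_tw_i}{\mu(Dw_i)}=\sum_i\frac{\partial_t(w_i^2)}{\mu(p_i)}\le-c\quad\text{almost everywhere in }Z .
\end{equation}

\medskip\noindent\textbf{Step 3: the curvatures.}
Let $\phi=(I+\delta-\Psi)^+$ and $\chi=(e^{-\beta|x|}-k)^+$, with $\beta,k>0$. We use $\varphi=\phi\chi$ in \eqref{eq:flow} for both sub-flows.

On $\{\phi>0\}$ we have $D\phi=-p_1-p_2$. Since $\sigma$ is convex and even,
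\[
\sigma'(p_1;D\phi)+\sigma'(p_2;D\phi)\le\sigma(-p_2)-\sigma(p_1)+\sigma(-p_1)-\sigma(p_2)=0 .
\]
Now $\sigma'(p;\xi)$ is zero-homogeneous in $p$, sublinear in $\xi$, and at most $\sigma(\xi)$. Hence
\[
\sum_i\sigma'(Dw_i;D\varphi)\le2\phi\,\sigma(D\chi)\le C\beta\,\phi\,e^{-\beta|x|}.
\]

Next, $\sum_i\sg(w_i(t,x)-w_i(t,x+z))$ is positive only if $w_i(t,x)\ge w_i(t,x+z)$ for both $i$. In that case $\phi(t,x)\le\phi(t,x+z)$, so that
\[
\big(\varphi(t,x)-\varphi(t,x+z)\big)^+\le\phi(t,x)\big(\chi(x)-\chi(x+z)\big)^+\le\phi(t,x)\,e^{-\beta|x|}(1\wedge\beta|z|).
\]
Add the two inequalities \eqref{eq:flow}, use \eqref{eq:vel}, and let $k\to0$. We obtain
\[
0\le\Big(-c+C\beta+4\int(1\wedge\beta|z|)\,\nu_0(dz)\Big)\iint\phi\,e^{-\beta|x|}\,dx\,dt .
\]
The last integral is positive and finite, and the bracket is negative for small $\beta$. This is a contradiction.\qed

\appendix

\section{Proof of Lemma~\ref{lem:wave}}\label{app:wave}

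Standing waves are well understood for integrable and for fractional kernels \cite{bfrw,ab,cas}, and \eqref{eq:wave} has the form studied in \cite{em}. We give a proof that covers our generality. Uniqueness is obtained by the usual sliding method.

\emph{Proof of (ii).} The limits $Q_\pm=Q(\pm\infty)$ satisfy $f(Q_\pm)\le0$. So $Q_-=-1$ and $Q_+\ge m_0$. Put $\Gamma=G(Q)$. Since $R_e$ is even, the computation \eqref{eq:odd} gives $\int(R_e*\Gamma-\Gamma)\dot\Gamma=0$. Using $\int_{-1}^1fG'=0$, we get
\[
0\le\int(R_e*\Gamma-Q)\,\dot\Gamma=\int(\Gamma-Q)\,\dot\Gamma=-\frac1\Lambda\int_{-1}^{Q_+}fG'=\frac1\Lambda\int_{Q_+}^1fG' .
\]
As $f<0$ in $(m_0,1)$, this forces $Q_+=1$, and $Q=R_e*\Gamma$ on the support of $\dot Q$. At any other point $r$, either $Q(r)=1$, or $Q(r)=Q(r')$ for some $r'>r$ in that support. In both cases $R_e*\Gamma(r)\le Q(r)$. So \eqref{eq:wave} holds.

\emph{Existence.} By \eqref{eq:split}, $\mathrm{Lip}(R_e*G(Q))\le C+\kappa\,\mathrm{Lip}(Q)$. Choose $L\ge1$ with $C+\kappa L\le L$, and let $\psi(r)=(-1)\vee(Lr\wedge1)$. The map
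\[
Q\mapsto\psi(\cdot-n)\vee\big(\psi(\cdot+n)\wedge R_e*G(Q)\big)
\]
preserves order, and it preserves the class of non-decreasing $L$-Lipschitz functions. Iterating it from $\psi(\cdot-n)$ gives a fixed point $Q_n$. We have $Q_n\le R_e*G(Q_n)$ for $r\le n-1$, and the reverse inequality for $r\ge1-n$.

Fix $-1<\ell<m_0<\ell'<1$, and choose $r_n\le r_n'$ with $Q_n(r_n)=\ell$ and $Q_n(r_n')=\ell'$. Along a subsequence, either $n-r_n\to\infty$ or $n+r'_n\to\infty$. In the first case, a limit of $Q_n(\cdot+r_n)$ is a standing wave by (ii). In the second case, we apply the symmetric version of (ii) to a limit of $Q_n(\cdot+r'_n)$.

\emph{Uniqueness.} The contact set of two ordered continuous solutions of \eqref{eq:wave} is invariant under translation by $\supp R_e$. This support is symmetric, and it has positive Lebesgue measure by \eqref{eq:split}. By Steinhaus' theorem it generates the group $\R$. So ordered solutions that touch are equal. In particular $|q_e|<1$.

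Let $q$ and $\tilde q$ be standing waves. Choose $\delta>0$ such that $G'\le k<1$ on $[-1,-1+\delta]\cup[1-\delta,1]$. Choose $A$ such that $\pm\tilde q(\pm A)\ge1-\delta$. Translate $q$ so that $q\ge\tilde q$ on $[-A,A]$, with equality at some point. Wherever $\tilde q>q$, both values lie in the same one of the two intervals. Hence $\sup(\tilde q-q)^+\le k\sup(\tilde q-q)^+$. So $q\ge\tilde q$ on $\R$, and then $q=\tilde q$.

\emph{Regularity and continuity.} The proof of Lemma~\ref{lem:reg}, applied to \eqref{eq:wave}, shows that the $\dot q_e$ are uniformly bounded and equicontinuous. Normalize by $q_e(0)=\ell\in(-1,m_0)$ and let $e_n\to e$. Any limit of $q_{e_n}$ solves \eqref{eq:wave}, so it equals $q_e$ by (ii) and uniqueness. Then $\dot q_{e_n}\to\dot q_e$ locally uniformly. The convergence also holds in $L^1$, because all these functions have integral $2$. This gives (iii).\qed

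\section{Link with other notions of solution}\label{app:visc}

\begin{prop}\label{prop:visc}
Let $u$ be the level-set solution in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(1)] Suppose that $\nu_0=0$ and $\sigma$ is a norm of class $C^2$ away from $0$, or that $\sigma=0$ and $\nu_0=g(\hat z)|z|^{-N-\alpha}dz$ with $g$ continuous and $\alpha<1$. Then every bounded continuous viscosity solution of \eqref{eq:geom} with datum $u_0$ equals $u$.
\item[(2)] Suppose that $\nu_0=0$. Let $(\mu_n,\sigma_n,0)$ be admissible triples converging locally uniformly to $(\mu,\sigma,0)$, where the $\sigma_n$ are norms of class $C^2$ away from $0$. Then the corresponding viscosity solutions $u_n$ with datum $u_0$ converge to $u$ locally uniformly.
\end{itemize}
\end{prop}

\begin{proof}
For (1), it is enough to show that each closed super-level or sub-level set $E$ of a viscosity solution is a sub-flow. The argument adapts \cite[Lemma~2.6]{cmnp}. We use two standard facts \cite{giga,imbert}: $\un_E$ is a viscosity subsolution, and an upper semi-continuous supremum of subsolutions is a subsolution.

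Condition (i) follows by comparison with shrinking balls. In the local case we use the balls of the norm $\psi$ dual to $\sigma+|\cdot|$. This norm is $C^2$ away from $0$, with $|D\psi|\le1$ and $\dv D\sigma(D\psi)\le(N-1)/\psi$. So $h$ depends only on upper bounds for $\mu$ and $\sigma$ on $\Sp$.

For (ii), note that $1-w(X)=\max_{\|Y\|\le1}(1-\|Y\|)\un_E(X+Y)$. Hence $w$ is a viscosity supersolution for $t>\tau$. In $\Omega$ it is locally semiconcave, with $|Dw|\ge a$. By Alexandrov's theorem, the supersolution inequality holds almost everywhere in $\Omega$.

In the local case, modify $\sigma$ near $0$ into a convex $C^2$ function, and let $w_\delta$ be mollifications of $w$. On $\supp\varphi$, the functions $\dv D\sigma(Dw_\delta)$ are bounded above. They converge almost everywhere to $\mathrm{Tr}(D^2\sigma(Dw)D^2w)\le\partial_tw/\mu(Dw)$. Multiplying by $\varphi$, integrating by parts and using Fatou's lemma gives \eqref{eq:flow}.

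In the fractional case, put
\[
\kappa_\delta(t,x)=-2\int_{|z|>\delta}\sg\big(w(t,x)-w(t,x+z)\big)\,\nu_0(dz).
\]
The supersolution inequality reads $\lim_{\delta\to0}\kappa_\delta\le\partial_tw/\mu(Dw)$. The set $\{w(t,\cdot)<w(t,x)\}$ contains a ball of radius $a$ with $x$ on its boundary, so $\kappa_\delta\le Ca^{-\alpha}$. The level sets of $w$ in $\Omega$ are negligible, so by antisymmetry $-\iint\varphi\,\kappa_\delta\to\iint\mathcal N[w,\varphi]$. Fatou's lemma again gives \eqref{eq:flow}.

For (2), suppose that $X_n\to X$ and $u_n(X_n)\ge b>u(X)$. The sets $\{u_n\ge b\}$ are sub-flows with a common function $h$. By Lemma~\ref{lem:stab}, a subsequence converges to a sub-flow that contains $X$ and starts inside $\{u_0\ge b\}$. This contradicts Proposition~\ref{prop:avoid}. The other inequality is symmetric.
\end{proof}

Suppose that $\mu=c\sigma$ for a norm $\sigma$, as in Corollary~\ref{cor:stable} with $\alpha\ge1$. Take smooth elliptic norms $\sigma_n\to\sigma$ and $\mu_n=c\sigma_n$. By \cite[Theorem~2.8]{cmnp}, the $u_n$ converge to the distributional level-set solution of \cite{cmp,cmnp}. That solution is therefore $u$.

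\section{Pinning below the threshold}\label{app:pin}

For weak integrable kernels there are discontinuous stationary solutions \cite{bfrw,bc}. The flux inequality shows that the conclusion of Theorem~\ref{thm:main} then fails for any positive mobility.

\begin{prop}
Let Assumptions~\ref{as:f} and~\ref{as:tail} hold, and let $\nu=J\,dz$ with $\int J<-\min f'$. If $\limsup^*u_0^\eps<m_0$ in an open set $O$, then $u^\eps\to-1$ locally uniformly in $(0,\infty)\times O$.
\end{prop}

\begin{proof}
By comparison, we may assume that the family is regular. After a translation, let $\bar B_{8r}\subset O$. Lemmas~\ref{lem:gen} and~\ref{lem:flux} do not use Assumption~\ref{as:pin}. Take $V$ as in \eqref{eq:Vtime}, with $\rho=r$, $t\in(t_\eps,2t_\eps)$ and $s\in[0,T]$. Put $j(v)=v\int J+f(v)$ and
\[
S=\I^\eps V-f(V)=\int V(s,t,x+\eps z)J(z)\,dz-j(V).
\]
If $x\in B_r$ and $V>c_\eps$, then $\partial_tV=\partial_sV\ge0$. By \eqref{eq:sub}, the continuous function $S$ is non-negative there.

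The function $j$ is strictly decreasing on some interval $[\ell_1,\ell_2]\subset(-1,1)$, and the integral term in $S$ is non-decreasing in $s$. Hence $S\ge j(\ell_1)-j(V)$ whenever $x\in B_r$ and $V\in[\ell_1,\ell_2]$. Fix $\ell>-1$. It follows that
\[
\int_0^TS\,\partial_sU\,ds+W(U(T,t,x))\ge c(\ell)>0\quad\text{if }x\in B_r\text{ and }U(T,t,x)\ge\ell .
\]
Since $H\le2$ and $J\in L^1$, the right side of \eqref{eq:flux} tends to $0$. For small $\eps$, the set $\{U(T,t,\cdot)\ge\ell\}$ therefore cannot contain $B_{r/2}$. This implies $u^\eps<\ell$ in $[2t_\eps,T]\times B_{r/2}$.
\end{proof}

\end{document}
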